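\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\boA}{\mathcal{A}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Kon}{Z^{\rm Kon}}
\newcommand{\leg}[1]{\left(\frac{#1}{r}\right)}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{On the LMO invariant and the order of homology
\footnote{\emph{keywords}: LMO invariant, rational homology spheres, finite type invariants, Wheels and Wheeling, $p$-adic convergence. \emph{2020 Mathematics Subject Classification:} 57K16, 57K31.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the LMO invariant of a rational homology 3-sphere determines the order of its first homology group. The terms of large degree of its logarithm are enough, although no truncation is. In particular, a rational homology sphere with the LMO invariant of $S^3$ is an integral homology sphere, which settles the non-integral case of a problem in Ohtsuki's list. The proof is an exact $r$-adic summation of the $\fsl_{r-1}$ series at a root of unity of prime order $r$. It combines Wheels and Wheeling with an approximation by integral homology spheres.
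\end{abstract}

\section{Introduction and notations}

The paper has four parts. The present one fixes conventions and quotes the results on which we rely. In the second, we take a rational homology sphere $M$ with $|H_1(M;\Z)|=d$ and an odd prime $r$ not dividing $d$. We apply the $\fsl_{r-1}$ weight system to the LMO invariant of $M$ and sum the resulting series $r$-adically at a primitive $r$-th root of unity. The sum is always the integer $\leg{d}d^{(r-1)(r-2)/2}$. The third part draws the main conclusion: \emph{two rational homology spheres with the same LMO invariant have first homology groups of the same order}. It is enough that the logarithms of the invariants agree in large degrees, and two different orders bounded by $B$ are told apart in degree $O((\log B)^3)$. The fourth part turns to Problem 11.3 of \cite{problems}, which asks whether an integral or rational homology sphere other than $S^3$ can have the LMO invariant of $S^3$. We show that there is no such manifold with $H_1\neq 0$. We prove nothing about the remaining case, that of integral homology spheres.

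The order of the homology is usually supplied in addition to the LMO invariant. It is a separate factor in the theorem of Kuriya, Le and Ohtsuki \cite{klo}, and a hypothesis in Moussard's comparison with the Kontsevich--Kuperberg--Thurston invariant \cite{mou}. Indeed, Moussard proved that the $p$-adic valuations of this order are finite type invariants, algebraically independent of the coefficients of the LMO invariant (see also \cite{mas}). For lens spaces, the order can be read from the formula of Bar-Natan and Lawrence \cite{bl}.

The idea of summing perturbative series $r$-adically is due to Lawrence \cite{law}. Her conjecture, which concerns $\fsl_2$, was proved by Rozansky \cite{roz}, and the case $r=3$ of our formula follows from his theorem. That case says nothing when $3$ divides $d$, so we let the rank vary. Our main input is then the theorem of Habiro and L\^e on integral homology spheres \cite{hl}. The device of adding surgery components to simplify a linking matrix goes back to Ohtsuki \cite{oht}, and the polynomial dependence of finite type invariants on twists is classical (see \cite{trapp}).

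\subsection{Normalizations of the LMO invariant}

Manifolds are closed, connected and oriented. For a rational homology sphere $M$ we put $d(M)=|H_1(M;\Z)|$. Let $\boA(\emptyset)$ be the completed $\Q$-algebra of trivalent diagrams modulo the AS and IHX relations. The degree is half the number of vertices, and $\theta$ is the theta graph.

We write $Z(M)\in\boA(\emptyset)$ for the normalized LMO invariant, that is, the \AA rhus integral \cite{lmo,aarhus}. It satisfies $Z(S^3)=1$ and $Z(M\#M')=Z(M)Z(M')$. Its logarithm $\sum_{n\ge1}z_n(M)$ is a series of connected diagrams, with $z_n$ of degree $n$. In the original normalization of \cite{lmo}, the term $z_n(M)$ is replaced by $d(M)^nz_n(M)$ \cite[III, Theorem 1]{aarhus}. Our main result holds for both normalizations.

Let $T$ be a framed string link with $n$ strands, and let $M_T$ be the result of surgery on its closure. We denote by $\Kon(T)$ the Kontsevich integral, computed with a rational associator and the same fixed parenthesization at both ends. It is multiplicative under stacking. Suppose that the linking matrix $A$ of $T$ is nondegenerate, with $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Let $\chi$ be the Poincar\'e--Birkhoff--Witt isomorphism and $s_{ij}$ the strut with ends labelled $i$ and $j$. Then
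\[
\chi^{-1}\big(c_n\Kon(T)\big)=\exp\Big(\tfrac12\sum_{i,j}A_{ij}s_{ij}\Big)\sqcup P(T),
\]
where the normalizing element $c_n$ depends only on $n$, and $P(T)$ has no strut components. The surgery formula \cite{aarhus,bl} reads
\begin{equation}\label{surgery}
Z(M_T)=I_+^{-\sigma_+}I_-^{-\sigma_-}I(T),\qquad
I(T)=\Big\langle\exp\Big(-\tfrac12\sum_{i,j}(A^{-1})_{ij}s_{ij}\Big),P(T)\Big\rangle .
\end{equation}
The bracket is the sum of all gluings of the legs with matching labels, and $I_\pm$ is the value of $I$ on the trivial strand with framing $\pm1$.

Let $\omega_{2m}$ be the wheel with $2m$ legs, and put
\[
\Omega_t=\exp\Big(\sum_{m\ge1}b_{2m}t^{2m}\omega_{2m}\Big),\qquad
\sum_{m\ge1}b_{2m}x^{2m}=\frac12\log\frac{\sinh(x/2)}{x/2},\qquad \Omega=\Omega_1 .
\]
Let $L_f$ be the lens space obtained by surgery on the unknot with framing $f\ne0$. From the Wheels and Wheeling theorems \cite{blt}, Bar-Natan and Lawrence deduced (see \cite{bl}, especially Proposition 5.1)
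\begin{equation}\label{lens}
I_\pm=\frac{\exp(\mp\theta/16)}{\langle\Omega,\Omega\rangle},\qquad
Z(L_f)=\frac{\langle\Omega,\Omega_{1/f}\rangle}{\langle\Omega,\Omega\rangle}\exp\Big(-\frac{S_f}{48}\theta\Big),
\end{equation}
where $S_f=f+2/f-3\sign f$.

\subsection{Weight systems and $r$-adic evaluation}

Fix an odd prime $r$. Let $\g=\fsl_{r-1}$, with roots of square length $2$, and let $\rho$ be the half-sum of the positive roots. For $1\le k\le r-2$, exactly $r-1-k$ positive roots $\alpha$ satisfy $(\rho,\alpha)=k$. The number $\phi$ of positive roots and the norm of $\rho$ are given by
\[
\phi=\frac{(r-1)(r-2)}{2},\qquad |\rho|^2=\frac{r(r-1)(r-2)}{12}.
\]
The weight system of $\g$ is an algebra homomorphism $W:\boA(\emptyset)\to\Q[[h]]$. It sends a diagram of degree $n$ to a multiple of $h^n$, and $W(\theta)=24|\rho|^2h$. We put $q=e^h$ and
\[
F_M=W(Z(M))\in 1+(q-1)\,\Q[[q-1]] .
\]
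We use two theorems, each valid for every simple Lie algebra.
\begin{itemize}
\item \cite[Theorem 1.1]{klo}: for a rational homology sphere $M$ we have $F_M=d(M)^\phi\,\tau^\g(M)$, where $\tau^\g(M)$ is the perturbative invariant of Ohtsuki and Le \cite{oht,le}.
\item \cite[Section 1.3]{hl}: for an integral homology sphere $\Sigma$ there is an element $J_\Sigma$ of the ring $\varprojlim_n\Z[q]/\big((1-q)\cdots(1-q^n)\big)$ whose Taylor expansion at $q=1$ is $\tau^\g(\Sigma)$. Its value at a root of unity $\xi$ is the projective quantum invariant $\tau^{P\g}_\Sigma(\xi)$ whenever the latter is defined.
\end{itemize}

We give $\Q_r[[q-1]]$ the topology of $r$-adic convergence of each coefficient. Multiplication is continuous, and the subring $R=\Z_r[[q-1]]$ is closed. Let $\xi$ be a primitive $r$-th root of unity. In $\Z_r[\xi]$, the element $(\xi-1)^{r-1}$ is $r$ times a unit. Hence $H\mapsto H(\xi)$ is a continuous ring homomorphism from $R$ to $\Z_r[\xi]$. For $x\in\Z_r$, the series $q^x=e^{xh}$ lies in $R$, and its value $\xi^x$ depends only on $x$ modulo $r$. Thus
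\[
\boK=\{H\in R\;:\;H(1)=H(\xi)=1\}
\]
is a closed multiplicative group which contains $q^x$ for all $x\in r\Z_r$.

\begin{lem}\label{integral}
If $\Sigma$ is an integral homology sphere, then $F_\Sigma\in\boK$.
\end{lem}

\begin{proof}
By the two theorems above, $F_\Sigma$ is the Taylor expansion of $J_\Sigma$, so it lies in $R$. Write $J_\Sigma=Q(q)+(1-q)\cdots(1-q^r)J'$, where $Q\in\Z[q]$ and $J'$ is in the same ring as $J_\Sigma$. Expanding at $q=1$ and then evaluating at $\xi$, we get $F_\Sigma(\xi)=Q(\xi)=J_\Sigma(\xi)$.

The Coxeter number of $\g$ and the determinant of its Cartan matrix both equal $r-1$, which is smaller than $r$ and prime to it. So $\tau^{P\g}_\Sigma(\xi)$ is defined \cite{le}. It is a normalized sum over the colorings of a surgery link by the dominant weights $\lambda$ of the root lattice such that $(\lambda+\rho,\alpha_0)<r$, where $\alpha_0$ is the highest root. Since $(\rho,\alpha_0)=r-2$, such a weight is zero or fundamental. No fundamental weight of $\fsl_{r-1}$ lies in the root lattice. So the sum, and likewise each normalizing factor, has a single term, equal to $1$. Therefore $F_\Sigma(\xi)=1$.
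\end{proof}

\section{Computation of the $\fsl_{r-1}$ series at a root of unity}

For $a\in\Z_r^\times$ we put
\[
\varepsilon(a)=\leg{a}a^{\phi},
\]
where the first factor is the Legendre symbol. This is a continuous character. It satisfies $\varepsilon(-1)=1$, because $\phi$ and $(r-1)/2$ have the same parity. This section proves the following formula.

\begin{prop}\label{formula}
Let $M$ be a rational homology sphere and $r$ an odd prime which does not divide $d(M)$. Then $F_M\in\Z_r[[q-1]]$, and for every primitive $r$-th root of unity $\xi$,
\[
F_M(\xi)=\varepsilon(d(M))=\leg{d(M)}d(M)^{(r-1)(r-2)/2}.
\]
\end{prop}

\begin{rem}
For $M=\mathbb{RP}^3$ and $r=3$ we have $F_M=2/(q^{1/4}+q^{-1/4})$. Its value is $2/(\xi+\xi^{-1})=-2$, as predicted. The variable matters: $\log\xi=0$ in $\Q_r(\xi)$, so the series must be written in powers of $q-1$, not of $h$, before it is summed.
\end{rem}

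The computation has four steps:
\begin{enumerate}
\item The series is $r$-adically continuous in the linking matrix.
\item Modulo $\boK$, it depends on the linking matrix alone.
\item The formula holds for the lens spaces $L_f$.
\item Their connected sums give a dense set of linking matrices.
\end{enumerate}

\subsection{Step 1: continuity}

Let $U_n$ be the set of symmetric $n\times n$ matrices over $\Z_r$ whose determinant is a unit. It is open among the symmetric matrices over $\Z_r$, so the matrices with integer entries are dense in it.

For $i<j$, let $\gamma_{ij}$ be the standard pure braid generator which links the strands $i$ and $j$ once, with zero framings. Let $\gamma_{ii}$ be a unit twist of the framing of the $i$-th strand. Given a framed string link $T$ with linking matrix $\ell$, and a symmetric integer matrix $A$ of the same size, we put
\[
T[A]=T\cdot\prod_{i\le j}\gamma_{ij}^{\,A_{ij}-\ell_{ij}},
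\]
with the factors in lexicographic order. The linking matrix of $T[A]$ is $A$, and $T[\ell]=T$. We write $T\otimes T'$ for two string links placed side by side.

\begin{lem}\label{continuity}
For every $T$ with $n$ strands there is a continuous map $G_T:U_n\to 1+(q-1)\Q_r[[q-1]]$ such that, for every integer matrix $A\in U_n$,
\begin{equation}\label{FG}
F_{M_{T[A]}}=q^{-3|\rho|^2\sigma_-(A)}\,G_T(A)\in G_T(A)\,\boK .
\end{equation}
Moreover, if $T'$ has $n'$ strands, then $G_{T\otimes T'}(A\oplus C)=G_T(A)G_{T'}(C)$ for all $A\in U_n$ and $C\in U_{n'}$.
\end{lem}

\begin{proof}
For an integer matrix $A\in U_n$, put $G_T(A)=W\big(I_+^{-n}I(T[A])\big)$. By \eqref{lens} we have $W(I_+/I_-)=q^{-3|\rho|^2}$, and $3|\rho|^2\in r\Z_r$. So \eqref{FG} follows from \eqref{surgery}.

Each homogeneous part of $\Kon(\gamma_{ij})^x=\exp(x\log\Kon(\gamma_{ij}))$ is a polynomial in $x$. Therefore each homogeneous part of
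\[
P(T[A])=\exp\Big(-\tfrac12\sum_{i,j}A_{ij}s_{ij}\Big)\sqcup\chi^{-1}\big(c_n\Kon(T[A])\big)
\]
is a polynomial in the entries of $A$. Gluing struts does not change the number of trivalent vertices. A diagram with $2m$ trivalent vertices and no strut has at most $6m$ legs, hence degree at most $4m$. So only finitely many homogeneous parts of $P(T[A])$ contribute to the degree $m$ part of $I(T[A])$.

It follows that every coefficient of $G_T(A)$ is a polynomial over $\Q$ in the entries of $A$ and in $1/\det A$. These polynomials define the continuous extension to $U_n$.

For integer matrices we have $(T\otimes T')[A\oplus C]=T[A]\otimes T'[C]$, and surgery on the closure gives a connected sum. The product formula then follows from \eqref{FG}, since $F$ is multiplicative and $\sigma_-$ is additive. It extends to all $A$ and $C$ by density.
\end{proof}

\subsection{Step 2: approximation by integral homology spheres}

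We write $G$ for the map $G_T$ when $T$ is the trivial string link $1_n$.

\begin{lem}\label{independence}
If $M$ is obtained by surgery on a link with linking matrix $A\in U_n$, then $F_M\in G(A)\,\boK$.
\end{lem}

\begin{proof}
Let $T$ be any framed string link with $n$ strands. Since $r$ is prime to $\det A$, there are infinitely many $k\ge1$ such that $\det A$ divides $r^{2k}-1$. For these $k$, the symmetric matrix
\[
B_k=\begin{pmatrix}A&r^k\,\mathrm{Id}\\ r^k\,\mathrm{Id}&(r^{2k}-1)A^{-1}\end{pmatrix}
\]
has integer entries. The Schur complement of $A$ in $B_k$ is $-A^{-1}$, so $\det B_k=(-1)^n$. Surgery on the closure of $(T\otimes1_n)[B_k]$ is therefore an integral homology sphere. By Lemma \ref{integral} and \eqref{FG}, we get $G_{T\otimes 1_n}(B_k)\in\boK$.

As $k$ tends to infinity, $B_k$ tends to $A\oplus(-A^{-1})$ in $U_{2n}$. Since $\boK$ is closed, Lemma \ref{continuity} gives
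\[
G_T(A)\,G(-A^{-1})\in\boK .
\]
Dividing this by the same relation for $T=1_n$, we obtain $G_T(A)\in G(A)\boK$. Now take for $T$ a string link whose closure is the given link. Then $T[A]=T$, and \eqref{FG} concludes.
\end{proof}

\subsection{Step 3: lens spaces}

\begin{lem}\label{lenslemma}
If $r$ does not divide $f$, then $F_{L_f}\in R$ and $F_{L_f}(\xi)=\varepsilon(f)$.
\end{lem}

\begin{proof}
The weight system sends a diagram $D$ with legs to an invariant polynomial function $W(D)$ on $\g^*$, and $\langle\Omega,D\rangle$ is the part without legs of the image of $D$ under wheeling. Under $W$, wheeling becomes the Duflo isomorphism, and the part without legs gives the action on the trivial module. Hence $W\langle\Omega,D\rangle=W(D)(\rho)$; see \cite[Section 2.3]{klo}. As $W(\omega_{2m})(\lambda)=2h^{2m}\sum_{\alpha>0}(\lambda,\alpha)^{2m}$, we find
\[
W\langle\Omega,\Omega_t\rangle=\prod_{\alpha>0}\frac{\sinh(th(\rho,\alpha)/2)}{th(\rho,\alpha)/2}.
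\]
Put $[x]=q^{x/2}-q^{-x/2}$. Formula \eqref{lens} becomes
\[
F_{L_f}=q^{-S_f|\rho|^2/2}\prod_{k=1}^{r-2}\left(f\,\frac{[k/f]}{[k]}\right)^{r-1-k}.
\]

The first factor lies in $\boK$. For $r\ge5$, this is because $S_f\in\Z_r$ and $|\rho|^2/2\in r\Z_r$. For $r=3$ the exponent is $-(f^2+2-3|f|)/(4f)$, which lies in $3\Z_3$ since $f^2\equiv1\pmod 3$.

For $x\in\Z_r^\times$, the series $[x]/(q-1)$ lies in $R$ and has constant term $x$, so it is a unit of $R$. Thus $F_{L_f}\in R$. For $k\in(\Z/r)^\times$, put $s(k)=\xi^{k/2}-\xi^{-k/2}$ and $u_k=s(k/f)/s(k)$. The function $s$ is odd, so $u_{r-k}=u_k$. We add to the product the index $k=r-1$, whose exponent is $0$, and pair $k$ with $r-k$. The two exponents add up to $r-2$, whence
\[
F_{L_f}(\xi)=f^{\phi}\Big(\prod_{k=1}^{(r-1)/2}u_k\Big)^{r-2}.
\]
As $k$ runs from $1$ to $(r-1)/2$, the residue $k/f$ runs over the same set up to signs. By Gauss's lemma, the product of these signs is $\leg{f}$. So $\prod_{k=1}^{(r-1)/2}u_k=\leg{f}$, and the lemma follows because $r-2$ is odd.
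\end{proof}

\subsection{Step 4: arbitrary linking matrices}

Consider the set
\[
\Gamma_n=\{A\in U_n\;:\;G(A)\in R\ \text{ and }\ G(A)(\xi)=\varepsilon(\det A)\}.
\]
It is closed in $U_n$, because $G$ and $\varepsilon$ are continuous, $R$ is closed, and evaluation is continuous on $R$.

Suppose that $M$ is obtained by surgery on a link with linking matrix $A\in U_n$. Then $\varepsilon(d(M))=\varepsilon(\det A)$. By Lemma \ref{independence}, Proposition \ref{formula} holds for $M$ if and only if $A\in\Gamma_n$. Every $M$ with $d(M)$ prime to $r$ has such a presentation, so we have to show that $\Gamma_n=U_n$.

Let $D\in U_n$ be a diagonal integer matrix. Surgery on the unlink with linking matrix $D$ is a connected sum of lens spaces $L_f$. It satisfies the proposition, by Lemma \ref{lenslemma} and multiplicativity. For any $E\in \mathrm{SL}_n(\Z)$, handle slides give another presentation of this manifold, with linking matrix $E^{t}DE$. Hence $E^tDE\in\Gamma_n$.

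Finally, let $A\in U_n$. As $r$ is odd, we can write $A=E^tDE$ with $D\in U_n$ diagonal and $E\in\mathrm{GL}_n(\Z_r)$. After rescaling one row of $E$ and one entry of $D$, we may suppose that $\det E=1$. The group $\mathrm{SL}_n(\Z)$ is dense in $\mathrm{SL}_n(\Z_r)$, since the latter is generated by elementary matrices. Approximating $D$ and $E$ by integer matrices, we see that $A$ is a limit of elements of $\Gamma_n$. So $A\in\Gamma_n$, and Proposition \ref{formula} is proved.

\section{The order of the homology}

If $Z(M)=Z(M')$, then Proposition \ref{formula}, applied to any odd prime not dividing $d(M)d(M')$, gives $d(M)=d(M')$ at once. A weaker hypothesis is sufficient.

\begin{prop}\label{main}
Let $M$ and $M'$ be rational homology spheres, $m\ge1$ an integer, and $a,a'$ nonzero rational numbers. Suppose that
\[
a^nz_n(M)=a'^{\,n}z_n(M')
\]
for all sufficiently large multiples $n$ of $m$. Then $|H_1(M;\Z)|=|H_1(M';\Z)|$. In particular, the LMO invariant determines the order of the first homology group, in either normalization.
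\end{prop}

The two normalizations correspond to $a=a'=1$ and to $a=d(M)$, $a'=d(M')$.

\subsection{Terms of large degree}

We first check that finitely many terms of the logarithm cannot change the sum.

\begin{lem}\label{log}
Let $H\in R$ satisfy $H(\xi)\in\Z_r$. If $H=\exp(Q(h))$ for a polynomial $Q\in\Q[h]$ without constant term, then $H(\xi)=1$.
\end{lem}

\begin{proof}
Put $\eta=|\xi-1|_r<1$. The series $\sum a_j(q-1)^j$ over $\Q_r$ with $|a_j|_r\eta^j\to0$ form a Banach algebra for the norm $\max_j|a_j|_r\eta^j$. Evaluation at $\xi$ is a continuous homomorphism on this algebra. The series $h=\log q$ belongs to it and vanishes at $\xi$, so the same is true of $Q(h)$.

On the other hand, $H-1$ has norm at most $\eta$. So $\sum_{j\ge1}(-1)^{j-1}(H-1)^j/j$ converges in the algebra. Its sum is the formal logarithm of $H$, which is $Q(h)$. Evaluating at $\xi$, we find that the $r$-adic logarithm of $H(\xi)$ is zero. Now $H(\xi)$ lies in $\Z_r$ and is congruent to $1$ modulo $\xi-1$, so it lies in $1+r\Z_r$. The logarithm is injective on this group.
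\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put $d=d(M)$ and $d'=d(M')$. By Dirichlet's theorem, there is an odd prime $r\equiv1\pmod m$ such that $a$, $a'$, $d$ and $d'$ are units of $\Z_r$. The group $\mu_m$ of $m$-th roots of unity is then contained in $\Z_r^\times$.

For $u\in\Z_r^\times$, substituting $uh$ for $h$ turns $F_M$ into $F_M(q^u)\in R$. By Proposition \ref{formula}, the value of this series at $\xi$ is $F_M(\xi^u)=\varepsilon(d)$. Hence
\[
\Pi=\prod_{\zeta\in\mu_m}F_M(q^{a\zeta})=\exp\Big(m\sum_{m\mid n}a^nW(z_n(M))\Big)
\]
is a unit of $R$, with $\Pi(\xi)=\varepsilon(d)^m$. Define $\Pi'$ in the same way from $M'$ and $a'$. By hypothesis, $\Pi/\Pi'$ is the exponential of a polynomial in $h$ without constant term. Lemma \ref{log} gives $\varepsilon(d)^m=\varepsilon(d')^m$. This is an equality of ordinary integers, whose absolute values are $d^{m\phi}$ and $d'^{\,m\phi}$. As $\phi\ge1$, we conclude that $d=d'$.
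\end{proof}

\subsection{Terms of bounded degree}

A truncation of the invariant determines the order up to a congruence.

\begin{prop}\label{effective}
Let $M$ and $M'$ be rational homology spheres with $d(M)=d$ and $d(M')=d'$, and suppose that $z_j(M)=z_j(M')$ for all $j\le n$. Then, for every odd prime $r$ not dividing $dd'$,
\[
\leg{d}d^{(r-1)/2}\equiv\leg{d'}d'^{\,(r-1)/2}\pmod{r^{\lceil (n+1)/(r-1)\rceil}} .
\]
Consequently there is an absolute constant $C$ such that, if $d\ne d'$ and $d,d'\le B$, then $n<C(\log B)^3$.
\end{prop}

\begin{proof}
Put $e=\lceil(n+1)/(r-1)\rceil$ and $\delta(d)=\leg{d}d^{(r-1)/2}$. The series $F_M-F_{M'}$ lies in $(q-1)^{n+1}R$. By Proposition \ref{formula},
\[
\varepsilon(d)-\varepsilon(d')\in(\xi-1)^{n+1}\Z_r[\xi]\cap\Z_r=r^e\Z_r .
\]
We have $\varepsilon(d)=\delta(d)^{r-2}$, and $\delta(d)\in1+r\Z$ by Euler's criterion. Raising to the power $r-2$ is an automorphism of the $r$-group $(1+r\Z_r)/(1+r^e\Z_r)$. This gives the congruence.

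If $d\ne d'$, then $B\ge2$ and $\delta(d)\ne\delta(d')$. So $r^e\le2B^{(r-1)/2}$, which implies $n+1\le(r-1)^2\log B$. Take for $r$ the least odd prime not dividing $dd'$. The product of the smaller odd primes is at most $B^2$, so $r=O(\log B)$ by Chebyshev's estimate.
\end{proof}

\begin{rem}
The degree has to grow with $B$, in agreement with \cite{mou}. For every $n$ there is a rational homology sphere $M_n$ with $d(M_n)>1$ and $z_1=\dots=z_n=0$. To see this, recall that for each connected diagram $D$ there is an integral homology sphere with $\log Z=D+(\text{terms of higher degree})$ \cite{leuniv,ggp}. By the AS relation, the same holds for $-D$. Start from $M_0=\mathbb{RP}^3$. For the connected sum of suitably many copies of $M_{n-1}$, the term $z_n$ is an integer combination of connected diagrams. Adding integral homology spheres as summands, we cancel it and obtain $M_n$.
\end{rem}

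\begin{quest}
Does the LMO invariant determine the group $H_1(M;\Z)$ up to isomorphism? Our method only uses primes which do not divide its order, and at these primes it sees only the determinant of the linking matrix.
\end{quest}

\section{Applications}

\subsection{Manifolds with the LMO invariant of the sphere}

\begin{prop}\label{sphere}
Let $M$ be a rational homology sphere with $H_1(M;\Z)\ne0$, and let $\Sigma$ be an integral homology sphere. In either normalization, the logarithms of the LMO invariants of $M$ and $\Sigma$ differ in infinitely many even degrees. In particular, $M$ does not have the LMO invariant of $S^3$.
\end{prop}

\begin{proof}
Apply Proposition \ref{main} with $m=2$, $a'=1$, and $a=1$ or $a=d(M)$.
\end{proof}

So any manifold as in Problem 11.3 of \cite{problems} must be an integral homology sphere.

\begin{rem}
The last assertion of Proposition \ref{sphere} can also be derived from results on $\fsl_2$, although we have not seen this observed. If $Z(M)=1$, then by \cite{klo,roz} the quantum $SO(3)$ invariant of $M$ at an odd prime $r\nmid d(M)$ equals $\pm1/d(M)$. This invariant is an algebraic integer \cite{mur}, so $d(M)=1$. That argument does not compare two arbitrary manifolds, whose quantum invariants might have a nontrivial rational ratio. At the roots of unity used in Section 2, this difficulty disappears.
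\end{rem}

\subsection{Universality among rational homology spheres}

The order of the homology can now be removed from the hypotheses of the known universality theorems.

\begin{prop}
Let $M$ and $M'$ be rational homology spheres with the same LMO invariant. Then they have the same perturbative invariant $\tau^{\g}$ for every simple Lie algebra $\g$, and the same Kontsevich--Kuperberg--Thurston invariant. Every $\Q$-valued invariant which is of finite type for rational Lagrangian-preserving surgeries takes the same value on $M$ and $M'$.
\end{prop}

\begin{proof}
By Proposition \ref{main} we have $d(M)=d(M')$, so $Z(M)=Z(M')$ whichever normalization we started from. The first assertion then follows from \cite[Theorem 1.1]{klo}. The second follows from \cite[Theorem 1.1]{mou}, which states that the LMO and Kontsevich--Kuperberg--Thurston invariants distinguish the same pairs among manifolds with the same $d$. Finally, by \cite{mou,mas}, every finite type invariant is a polynomial in linear forms in the $z_n$ and in additive invariants of degree one, and the latter are functions of $d$.
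\end{proof}

\begin{quest}
Is the order already determined by the image of $Z(M)$ under the $\fsl_2$ weight system? The case $r=3$ of Proposition \ref{formula} shows this among manifolds whose order is prime to $3$.
\end{quest}

\end{document}
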